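# The Complete Correlator of Three Non-Abelian Twist Fields for D-branes Rotated by Arbitrary SO(4) Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the normalized correlator of three bosonic twist fields for D-branes in $\mathbb R^4$ with arbitrary relative rotations, for which only the classical solution was known. The on-shell action and the quantum factor are expressed through two $2\times2$ period matrices and Barnes functions. The method is a Ward identity for the rotation of a brane. It holds in any even dimension and needs no four point function. For special Lagrangian branes in $\mathbb C^3$ with non-commuting rotations it gives the physical Yukawa coupling in closed form. We also show that the action never exceeds that of the planar triangle, contrary to earlier expectations.

## 1 Introduction and Conclusions

Yukawa couplings in intersecting brane models are governed by the correlator of three twist fields,

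$$
\langle\sigma_1(x_1)\sigma_2(x_2)\sigma_3(x_3)\rangle=\mathcal N\,e^{-S}\prod_{t=1}^3|x_t-x_{t+1}|^{\,h_{t+2}-h_t-h_{t+1}} .\tag{1.1}
$$

Here $S$ is the classical action and $\mathcal N$ is the quantum factor for fields with unit two point functions. When the rotations of the branes commute, both are known [1–3].

Much less is known when they do not. Bertolini et al. [4] derived the Kähler metric for non-commuting fluxes. They observed that non-renormalization of the superpotential would force a simple form on the Yukawa coupling, and left its direct computation open. Field theory results and instanton sums on non-factorizable tori are given in [5]. Pesando [6] found the classical solution for $\mathrm{SU}(2)$ rotations, and Finotello and Pesando [7] extended it to $\mathrm{SO}(4)$. Neither paper obtains $\mathcal N$, because the usual route goes through a four point function with an unsolved connection problem.

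We avoid four point functions by differentiating $\mathcal N$ with respect to the orientations of the branes. The results are the following.

* For any three pairwise transverse $k$-planes in $\mathbb R^{2k}$, the differential of $\log\mathcal N$ is given in terms of classical data by (4.9).
* For arbitrary $\mathrm{SO}(4)$ rotations we integrate it. The action is (5.8) and the quantum factor is (5.10). For $\mathrm{SU}(2)$ rotations no integral remains, see (6.4).
* For supersymmetric D6-branes with arbitrary $\mathrm{SU}(3)$ rotations, the non-Abelian part of $\mathcal N$ cancels against the worldsheet fermions. The resulting coupling (7.3) depends on the orientations only through the pairwise angles and the area, as the argument of [4] suggests.
* The action is bounded above by that of the planar triangle with the same vertices, see (7.1). This reverses the comparison proposed in [6, 7].

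Several ingredients come from earlier work. The use of spinors and of products of hypergeometric doublets is due to [7]. The relation between minimal discs and Fuchsian equations is classical, see [8]. The splitting of a bosonic correlator into periods and a tau function is familiar for Abelian twists [9]. The one-form $\varpi$ below is of Malgrange–Bertola type [10], and its integration in rank two by Barnes functions appears in [11, 12]. Its relation with free fermions is discussed in [13].

Sections 2 and 3 treat the classical problem and Section 4 the Ward identity. Section 5 solves the $\mathrm{SO}(4)$ case, Section 6 examines its limits, and Section 7 draws the physical consequences. As usual, $\mathcal N$ is defined up to one constant independent of the branes. We do not treat more than three branes, and for general rotations in $\mathrm{SO}(2k)$ with $k\ge3$ we do not integrate (4.9) explicitly.

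## 2 D-brane Configuration and Boundary Conditions

### 2.1 Intersecting D-branes at Angles

Consider three pairwise transverse affine $k$-planes in $\mathbb R^{2k}$, labelled by $t$ modulo 3. The symbol $P_t$ denotes both the direction of a brane and the orthogonal projector onto it. We set $U_t=2P_t-1$ and write $Q_{t|s}$ for the projector onto $P_t$ along $P_s$. The branes $t+1$ and $t-1$ meet at $f_t$. By transversality, if $\ell_t\in P_t$ and $\ell_1+\ell_2+\ell_3=0$, then

$$
\ell_t=-Q_{t|s}\,\ell_3,\qquad \{t,s\}=\{1,2\}.\tag{2.1}
$$

The worldsheet is the upper half plane $H$, with $z=x+iy$ and $x_2<x_3<x_1$. Brane $t$ occupies the arc $D_t$ from $x_{t+1}$ to $x_{t+2}$, so $D_3$ passes through infinity. Let $\zeta_t$ be the Möbius map sending $(x_t,x_{t+1},x_{t+2})$ to $(0,1,\infty)$.

The action is $S=\frac1{4\pi\alpha'}\int_H|\nabla X|^2dx\,dy$. Its critical points have the form $X=\mathrm{Re}\int\omega\,dz$, with $\omega$ holomorphic and

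$$
\omega=U_t\,\overline\omega\quad\text{on }D_t .\tag{2.2}
$$

The monodromy at $x_t$ is $U_{t+1}U_{t-1}=e^{2\pi i\Theta_t}$. We take $\Theta_t$ Hermitian, with eigenvalues $\theta_{t,i}$ and $1-\theta_{t,i}$ in $(0,1)$, $i=1,\dots,k$. Let $\theta_*$ be the smallest of all these eigenvalues, and set

$$
\mathfrak s_t=\prod_i\sin\pi\theta_{t,i},\qquad h_t=\frac12\sum_i\theta_{t,i}(1-\theta_{t,i}),\qquad \gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)} .
$$

The action is finite exactly when $\omega\,dz=\zeta_t^{\Theta_t-1}\times(\text{holomorphic})\,d\zeta_t$ near each $x_t$.

### 2.2 Doubling Trick and the Basis of Solutions

Glue $H$ to its mirror image with the unitary matrices $U_t$. One-forms with the above local behaviour are then sections of a holomorphic bundle $\mathcal V=\bigoplus_j\mathcal O(d_j)$ on the sphere. Its rank is $2k$ and its degree is $-4k+\sum_t\mathrm{tr}(1-\Theta_t)=-k$.

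Let $\omega\neq0$ be a section with $r$ zeros. Subtracting from $\log|\omega|$ its logarithmic singularities leaves a subharmonic function on $\mathbb C$, which cannot tend to $-\infty$ at infinity. Since $\omega=O(z^{-2})$, this gives $r+3(\theta_*-1)\le-2$. Hence $r=0$ and $d_j\le0$.

The Serre dual bundle consists of functions vanishing at the $x_t$. It has no sections by the maximum principle, so $d_j\ge-1$. Therefore $\mathcal V=\mathcal O^k\oplus\mathcal O(-1)^k$ for every configuration.

Choosing real bases of sections gives a $2k\times2k$ matrix $\Psi(z)$. It is invertible away from the $x_t$, its columns obey (2.2), and

$$
\Psi\,dz=\zeta_t^{\Theta_t-1}F_t(\zeta_t)\,d\zeta_t,\qquad \Psi=F_\infty(1/z)\,z^{-E},\qquad E=\mathrm{diag}(2\cdot1_k,\,1_k),\tag{2.3}
$$

with $F_t$ and $F_\infty$ holomorphic and invertible at $0$. Because the splitting type is constant, $\Psi$ can locally be chosen smooth in the orientations.

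The determinant of $\Psi$ is a constant times $p^{-k}$, where $p=\prod_t(z-x_t)$. We take the modulus of this constant independent of the branes. The same then holds for $|\det F_t(0)|$ and $|\det F_\infty(0)|$.

From now on $\omega$ denotes the first $k$ columns of $\Psi$. They are a basis of the solutions with finite action.

## 3 The Classical Solution

Define real matrices $\Pi:\mathbb R^k\to P_3$ and $\widetilde\Pi:\mathbb R^k\to P_3^\perp$ by

$$
\int_{D_3}\omega\,dx=\Pi+i\widetilde\Pi .
$$

Suppose $\Pi c=0$. By (2.1), $\mathrm{Re}\int_{x_1}^z\omega c$ vanishes at all three vertices and obeys homogeneous boundary conditions. Its action is then zero, so $c=0$. Thus $\Pi$ is invertible, and the solution is

$$
X=f_1+\mathrm{Re}\int_{x_1}^z\omega\,\Pi^{-1}(f_2-f_1).\tag{3.1}
$$

In $\int|\nabla X|^2=\oint(X-f_3)\cdot\partial_nX$ only $D_3$ contributes, which gives

$$
4\pi\alpha'S=(f_1-f_3)\cdot\widetilde\Pi\,\Pi^{-1}(f_2-f_1).\tag{3.2}
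$$

The quadratic differential $\partial X\cdot\partial X$ is single valued on the sphere and has at most three simple poles, so it vanishes. Hence $X$ is a conformal minimal disc of area $2\pi\alpha'S$.

## 4 The Quantum Factor

### 4.1 The Ward Identity for Rotations

Remove the half discs $|\zeta_t|<\epsilon$ and impose Dirichlet conditions on the new arcs. Let $Z_\epsilon=(\det\Delta_\epsilon)^{-1/2}$ be the zeta regularized partition function of the fluctuations. Let $Z_{t,\epsilon}$ be the same quantity for the half annulus $\epsilon<|\zeta|<1/\epsilon$, bounded by the two branes that meet at $x_t$. Unit two point functions correspond to

$$
\mathcal N\propto\lim_{\epsilon\to0}\frac{Z_\epsilon}{(Z_{1,\epsilon}Z_{2,\epsilon}Z_{3,\epsilon})^{1/2}},\tag{4.1}
$$

where a factor independent of the branes is divided out. Transverse triples form a single orbit of $\mathrm{GL}(2k,\mathbb R)$, so any two are connected up to a reflection. The variation of $\mathcal N$ therefore determines it.

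Write $\delta U_t=[\xi_t,U_t]$, with $\xi_t$ real, antisymmetric and anticommuting with $U_t$. By rotation invariance we may take $\xi_3=0$.

Extend the $\xi_t$ to a smooth antisymmetric field $\xi(z)$, constant near each brane. The substitution $\phi\to(1+\xi)\phi$ restores the original boundary conditions. It shifts the eigenvalue of a normalized mode by $2\int\partial_a\phi^I\,\partial_a\xi_{IJ}\,\phi^J$. Summing over modes gives

$$
\delta\log\det\Delta_\epsilon=2\int\partial_a\xi_{IJ}\;\partial^z_a\mathcal G_{\epsilon,IJ}(z,w)\big|_{w=z},\tag{4.2}
$$

where $\mathcal G_\epsilon$ is the Green function.

Only the antisymmetric part of $\partial_a\mathcal G_\epsilon$ enters. This is the angular momentum current. It is finite and conserved, and it vanishes on the Dirichlet arcs. So (4.2) reduces to its flux through the branes. Appendix A justifies (4.2) and shows that the limit (4.1) gives

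$$
\delta\log\mathcal N^{-2}=2\;\mathrm{f.p.}\sum_{t=1,2}\int_{D_t}\mathrm{tr}\big[\xi_t\,\partial_y\mathcal G(z,w)\big]_{w=z}\,dx .\tag{4.3}
$$

Here $\mathcal G$ is the Green function without cutoff. The finite part is taken by cutting the integrals at $|\zeta_s|=\epsilon$ and dropping the term in $\log\epsilon$.

### 4.2 The Green Function

Introduce

$$
K_0(z,w)=\frac{\Psi(z)\Psi(w)^{-1}}{z-w},\qquad K(z,w)=K_0(z,w)-\omega(z)\,\Pi^{-1}P_3\int_{D_3}K_0(z',w)\,dz' .
$$

Let $\widetilde K$ be built in the same way from $\Psi(z)\overline{\Psi(w)}^{\,-1}/(z-\bar w)$. Then

$$
\partial_z\mathcal G=-\frac1{4\pi}\,(K+\widetilde K).
$$

Indeed, the right hand side has the correct pole and obeys (2.2). Its real period on $D_3$ vanishes, and by (2.1) so do those on $D_1$ and $D_2$.

For $w\in D_t$ with $t=1,2$ we have $\widetilde K=KU_t$. The matrix $\eta_t=U_t\xi_t$ is symmetric and traceless. Since $\partial_y\mathcal G=-2\,\mathrm{Im}\,\partial_z\mathcal G$, equation (4.3) becomes

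$$
\delta\log\mathcal N^{-2}=\frac1\pi\,\mathrm{f.p.}\sum_{t=1,2}\mathrm{Im}\int_{D_t}\mathrm{tr}\big[(\xi_t+\eta_t)\,\kappa\big]dx ,\tag{4.4}
$$

where $\kappa$ is the regular part of $K$ on the diagonal:

$$
\kappa(x)=\Psi'\Psi^{-1}(x)-\omega(x)\,\Pi^{-1}P_3\int_{D_3}K_0(z,x)\,dz .
$$

We split (4.4) as $T_1+T_2+T_3$. The terms $T_1$ and $T_2$ pair $\xi_t$ with the two pieces of $\kappa$, and $T_3$ contains $\eta_t$.

### 4.3 The Three Contributions

Varying (2.2) gives, on $D_t$,

$$
\Psi^{-1}\delta\Psi-\overline{\Psi^{-1}\delta\Psi}=2\,\Psi^{-1}\xi_t\Psi .\tag{4.5}
$$

From now on $F_t$ and $F_\infty$ stand for their values at $0$. The matrix $B=F_\infty^{-1}\delta F_\infty$ is real and traceless. Let $B_{11}$ be its upper left $k\times k$ block.

**The first term.** The function $g=\mathrm{tr}(\delta\Psi\,\Psi^{-1}\Psi'\Psi^{-1})$ is holomorphic in $H$. On the boundary $\Psi^{-1}\Psi'$ is real, so (4.5) gives $\mathrm{Im}\,g=\mathrm{Im}\,\mathrm{tr}(\xi_t\Psi'\Psi^{-1})$. By (2.3), near $x_t$,

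$$
g\,dz=\mathrm{tr}\big[(\Theta_t-1)(\delta F_tF_t^{-1}+\delta\Theta_t\log\zeta_t)\big]\frac{d\zeta_t}{\zeta_t}+\text{integrable terms}.
$$

At infinity $g=-\mathrm{tr}(EB)/z+O(z^{-2})$, and $\mathrm{tr}(EB)=\mathrm{tr}B_{11}$. Apply Cauchy's theorem to the region with the half discs removed. The logarithmic term is $-2\sum_t\delta h_t\log\epsilon$, and the finite part is

$$
T_1=\varpi+\mathrm{tr}B_{11},\qquad \varpi=\sum_{t=1}^3\mathrm{Re}\,\mathrm{tr}\big(\Theta_t\,\delta F_t\,F_t^{-1}\big).\tag{4.6}
$$

We used that $|\det F_t|$ is constant.

**The second term.** Continue $\Psi^{-1}\delta\omega$ to the lower half plane by complex conjugation. Its jump is given by (4.5), its singularities at the $x_t$ are weaker than poles, and it tends to $(B_{11},0)^T$ at infinity. Cauchy's formula gives

$$
\delta\omega(z)=\omega(z)B_{11}+\frac i\pi\sum_{t=1,2}\int_{D_t}K_0(z,x)\,\xi_t\,\omega(x)\,dx .
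$$

Apply $\Pi^{-1}P_3\int_{D_3}dz$ and take the trace. The double integral converges absolutely and is the one that appears in $T_2$. Hence

$$
T_2=\delta\log|\det\Pi|-\mathrm{tr}B_{11}.\tag{4.7}
$$

**The third term.** Fix $t$ and let $\{t,s\}=\{1,2\}$. Put $\rho(z,w)=\mathrm{tr}[\eta_tK(z,w)]$, which is regular at $z=w$ because $\eta_t$ is traceless. Since $\partial_wK=-4\pi\,\partial_z\partial_w\mathcal G$ and $\eta_t$ is symmetric, $\partial_w\rho$ is symmetric in $z$ and $w$. Integrating it over the two halves of the square $[a,b]^2\subset D_t^2$ gives

$$
\int_a^b\rho(x,x)\,dx=\frac12\int_a^b\big[\rho(x,a)+\rho(x,b)\big]dx .
$$

We now let $a$ and $b$ tend to the ends of $D_t$. Near a vertex, with local coordinates $\zeta,\zeta'$ for $z,w$,

$$
K_0\,dz=\Big[\frac{(\zeta/\zeta')^{\Theta-1}}{\zeta-\zeta'}+O\big(|\zeta|^{\theta_*-1}|\zeta'|^{\theta_*}\big)\Big]d\zeta .
$$

Any function of the monodromy has zero trace against $\eta_t$. This is because transposition and conjugation by $U_t$ both invert the monodromy, while the first preserves $\eta_t$ and the second reverses its sign. Therefore the term $K_0$ in $K$ does not contribute in the limit.

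The remaining term involves $\int_{D_3}K_0(z,w)\,dz$, which tends to zero as $w\to x_3$. At the other end of $D_t$ we rescale $\zeta$ and use $\int_0^\infty u^{\Theta-1}du/(1+u)=\pi/\sin\pi\Theta$. The limit is $\pi e^{i\pi\Theta_2}/\sin\pi\Theta_2$ for $t=1$, and $-\pi e^{-i\pi\Theta_1}/\sin\pi\Theta_1$ for $t=2$. Both equal $2\pi i(1-U_tU_3)^{-1}$.

From $1-U_tU_3=2P_3-2P_tU_3$ we get $2P_3(1-U_tU_3)^{-1}=Q_{3|t}$. By (2.1), $\mathrm{Re}\int_{D_t}\omega\,\Pi^{-1}=-Q_{t|s}$ on $P_3$. Thus brane $t$ contributes

$$
\tfrac12\mathrm{tr}\big(\eta_tQ_{t|s}Q_{3|t}\big)=\tfrac12\mathrm{tr}\big(\xi_tQ_{t|3}\big)-\tfrac12\mathrm{tr}\big(\xi_tQ_{t|s}\big).
$$

For any $j\neq t$, $\mathrm{tr}(\xi_tQ_{t|j})$ is the logarithmic variation, under $\xi_t$, of the determinant formed from orthonormal bases of $P_t$ and $P_j$. The modulus of that determinant is the product of the sines of the angles between the two planes. Summing over $t$,

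$$
T_3=\tfrac12\,\delta\log\frac{\mathfrak s_1\mathfrak s_2}{\mathfrak s_3}.\tag{4.8}
$$

Adding (4.6), (4.7) and (4.8), we obtain

$$
\boxed{\;d\log\mathcal N^{-2}=d\log\left(|\det\Pi|\,\sqrt{\frac{\mathfrak s_1\mathfrak s_2}{\mathfrak s_3}}\right)+\varpi\;}\tag{4.9}
$$

Each term vanishes on a global rotation, so (4.9) holds for all variations. In particular $\mathcal N$ is smooth on the whole space of transverse triples.

## 5 The SO(4) Correlator in Spinor Representation

### 5.1 Parameters of the Configuration

For $k=2$ use complex coordinates $Z=(Z^+,Z^-)^T$ and the matrices

$$
\mathbf X=\begin{pmatrix}Z^+&Z^-\\-\bar Z^-&\bar Z^+\end{pmatrix},\qquad J(\mathbf v)=\begin{pmatrix}v^1+iv^2&iv^3\\iv^3&v^1-iv^2\end{pmatrix},\quad \mathbf v\in S^2 .
$$

Rotations act as $\mathbf X\to L\mathbf XR^T$ with $L,R\in\mathrm{SU}(2)$. An oriented plane is a pair $(\mathbf v,\mathbf w)\in S^2\times S^2$, and its equation is $\mathbf X=J(\mathbf v)\overline{\mathbf X}J(\mathbf w)$. The bar acts on each entry. Condition (2.2) takes the same form, so $\partial\mathbf X=uv^T$ satisfies it if $u=J(\mathbf v_t)\bar u$ and $v=J(\mathbf w_t)\bar v$.

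Define $n_t,m_t\in[0,\frac12]$ by

$$
\cos2\pi n_t=\mathbf v_{t+1}\cdot\mathbf v_{t-1},\qquad \cos2\pi m_t=\mathbf w_{t+1}\cdot\mathbf w_{t-1}.
$$

The monodromy has eigenvalues $e^{2\pi i(\pm n_t\pm m_t)}$, and transversality means $n_t\ne m_t$.

Reversing the orientation of one brane changes the sign of $n_t-m_t$ at two vertices. The reflection $\mathbf X\to\mathbf X^T$ changes it at all three. We can therefore always assume $m_t<n_t$ for all $t$. Then $\theta_{t,\pm}=n_t\pm m_t$.

We take both triples of unit vectors linearly independent, since the other cases follow by continuity. For $\mu=n$ or $m$, this means

$$
\mu_0\equiv\mu_1+\mu_2+\mu_3<1,\qquad \mu_t'\equiv\mu_0-2\mu_t>0 .\tag{5.1}
$$

One discrete invariant remains:

$$
\chi=\mathrm{sign}\big[\det(\mathbf v_1,\mathbf v_2,\mathbf v_3)\det(\mathbf w_1,\mathbf w_2,\mathbf w_3)\big].
$$

We choose axes such that $\mathbf v_3=\mathbf w_3=(1,0,0)$, $\mathbf v_2=(\cos2\pi n_1,\sin2\pi n_1,0)$ and $\mathbf w_2=(\cos2\pi m_1,\sin2\pi m_1,0)$. If necessary we reverse all three orientations, so that we can also take $w_1^3>0$. Then $\chi=\mathrm{sign}\,v_1^3$ and $P_3=\mathbb R^2\subset\mathbb C^2$.

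### 5.2 The Hypergeometric Basis

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$ and $e_3=-e_1-e_2$. Define traceless matrices $A_t$ by

$$
A_te_t=\mu_te_t,\qquad A_se_t=-\mu_se_t-\mu'_te_s\quad(s\neq t).
$$

They sum to zero. With $\zeta=\zeta_1$ and $F={}_2F_1$, the system $\Phi'=\Phi\sum_tA_t/(z-x_t)$ has the solution of unit determinant

$$
\Phi_\mu=\begin{pmatrix}\alpha_1&0\\0&\alpha_1^{-1}\end{pmatrix}\begin{pmatrix}\varphi_{11}&\varphi_{12}\\\varphi_{21}&\varphi_{22}\end{pmatrix},\tag{5.2}
$$

$$
\begin{aligned}
\varphi_{11}&=\zeta^{\mu_1}(1-\zeta)^{-\mu_2}F(\mu_2',-\mu_1';2\mu_1;\zeta),\\
\varphi_{12}&=-\frac{\mu_2'}{2\mu_1}\,\zeta^{\mu_1}(1-\zeta)^{1-\mu_2}F(1+\mu_2',1-\mu_1';1+2\mu_1;\zeta),\\
\varphi_{21}&=\frac{\mu_1'}{1-2\mu_1}\,\zeta^{1-\mu_1}(1-\zeta)^{\mu_2}F(1+\mu_1',1-\mu_2';2-2\mu_1;\zeta),\\
\varphi_{22}&=\zeta^{-\mu_1}(1-\zeta)^{\mu_2}F(\mu_1',-\mu_2';1-2\mu_1;\zeta).
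\end{aligned}
$$

As $\zeta\to1$, Gauss's formula shows that the two columns behave as $(1-\zeta)^{-\mu_2}$ and $(1-\zeta)^{\mu_2}$ times, respectively,

$$
\Gamma(2\mu_2)\begin{pmatrix}\dfrac{\alpha_1\Gamma(2\mu_1)}{\Gamma(\mu_0)\Gamma(\mu_3')}\\[2mm]\dfrac{\alpha_1^{-1}\Gamma(1-2\mu_1)}{\Gamma(\mu_1')\Gamma(1-\mu_2')}\end{pmatrix},\qquad
\Gamma(1-2\mu_2)\begin{pmatrix}\dfrac{-\alpha_1\Gamma(2\mu_1)}{\Gamma(\mu_2')\Gamma(1-\mu_1')}\\[2mm]\dfrac{\alpha_1^{-1}\Gamma(1-2\mu_1)}{\Gamma(1-\mu_0)\Gamma(1-\mu_3')}\end{pmatrix}.
$$

The monodromy is unitary when these vectors are orthogonal. This is the case $t=1$ of

$$
\alpha_t(\mu)^4=\frac{\gamma(\mu_0)\,\gamma(\mu'_{t+1})\,\gamma(\mu'_{t-1})}{\gamma(\mu'_t)\,\gamma(2\mu_t)^2},\qquad\alpha_t>0 .\tag{5.3}
$$

By Schur's lemma, a solution with unitary monodromy and unit determinant is unique up to a unitary matrix. The cyclic symmetry of the system then gives $|\Phi_\mu e_t|\simeq\alpha_t|\zeta_t|^{\mu_t}$ at every vertex.

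We check the boundary conditions for $\mu=m$. On $D_3$ and $D_2$, (5.2) shows directly that $\Phi_m=J(\mathbf w_t)\overline{\Phi_m}$. On $D_1$ the matrix that plays the role of $J$ is

$$
O\,\mathrm{diag}(e^{-2\pi im_2},e^{2\pi im_2})\,O^T,
$$

where $O$ is orthogonal with first column along the second vector above. That vector has components of opposite signs, so this matrix is $J(\mathbf w)$ with $w^3>0$. The exponents at $x_2$ and $x_3$ fix $\mathbf w\cdot\mathbf w_3$ and $\mathbf w\cdot\mathbf w_2$, hence $\mathbf w=\mathbf w_1$. In the same way $\mathrm{diag}(1,\chi)\Phi_n$ obeys the conditions of the $\mathbf v_t$.

The basis of Section 2.2 is therefore

$$
\Psi=\big[\mathrm{diag}(1,\chi)\,\Phi_n\,\mathcal R\big]\otimes\Phi_m,\qquad \mathcal R(z)=\Big(\sum_t\frac{e_t}{z-x_t}\,,\ \frac{e_1}{z-x_1}\Big).\tag{5.4}
$$

Indeed $\det\mathcal R=(x_3-x_2)/p$, and the columns of $\mathcal R$ decay as $z^{-2}$ and $z^{-1}$. The residue of $\mathcal R$ at $x_t$ has image along $e_t$. The left factor thus has exponents $n_t-1$ and $-n_t$, and (2.3) holds.

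### 5.3 The Solution and Its Action

Write the first column of $\Phi_n\mathcal R\,dz$ as $(u_1,u_2)^Td\zeta$. Its exponents satisfy the Fuchs relation, so its components are hypergeometric. Matching leading coefficients at $\zeta=0$ gives

$$
\begin{aligned}
u_1&=\alpha_1(n)\,\zeta^{n_1-1}(1-\zeta)^{n_2-1}F(n_0-1,n_3';2n_1;\zeta),\\
u_2&=\frac{n_0-1}{(1-2n_1)\,\alpha_1(n)}\,\zeta^{-n_1}(1-\zeta)^{-n_2}F(2-n_0,1-n_3';2-2n_1;\zeta).
\end{aligned}\tag{5.5}
$$

With $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, define the real $2\times2$ period matrices

$$
W_\pm=\int_0^1(u_1\pm\chi\,u_2\,\varepsilon)\,\Phi_m\,d\zeta .\tag{5.6}
$$

Regard the $f_t$ as vectors in $\mathbb C^2$. The solution (3.1) becomes

$$
\partial_\zeta Z=u_1\Phi_m\,c,\qquad \partial_\zeta\bar Z=\chi\,u_2\,\varepsilon\,\Phi_m\,c,\qquad c=W_+^{-1}(f_2-f_1).\tag{5.7}
$$

Thus $\partial\mathbf X$ is a single product of doublets, and one formula covers all the cases distinguished in [7]. The action (3.2) is

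$$
\boxed{\;S=\frac1{4\pi\alpha'}\;\mathrm{Im}(f_3-f_1)^T\,W_-W_+^{-1}\,(f_2-f_1)\;}\tag{5.8}
$$

### 5.4 The Quantum Factor

We evaluate $\varpi$ in orthonormal bases that diagonalize the $\Theta_t$. The variation of such a basis is anti-Hermitian and drops out of the real part in (4.6). Each $F_t$ is a tensor product of two matrices whose determinants have constant modulus.

In the left factor, the first row is $\alpha_t(n)$ times a fixed covector. In the right factor, the second row annihilates $e_t$ and is $\alpha_t(m)^{-1}$ times a fixed covector. In both cases the diagonal entries of $dF\,F^{-1}$ have real parts $(d\log\alpha_t,\,-d\log\alpha_t)$. The eigenvalues of $\Theta_t$ are $(n_t,1-n_t)$ plus $(m_t,-m_t)$, so

$$
\varpi=\sum_t\big[(4n_t-2)\,d\log\alpha_t(n)+4m_t\,d\log\alpha_t(m)\big].
$$

From (5.3),

$$
4\sum_t\mu_t\,d\log\alpha_t=\mu_0\,d\log\gamma(\mu_0)+\sum_t\big[\mu_t'\,d\log\gamma(\mu_t')-2\mu_t\,d\log\gamma(2\mu_t)\big].
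$$

Let $\widehat G(x)=G(1+x)G(1-x)$, where $G$ is the Barnes function. It satisfies $x\,d\log\gamma(x)=d(\log\widehat G+x^2-x)$. The polynomial terms cancel in the sum, which therefore equals $d\log C(\mu)$ with

$$
C(\mu)=\widehat G(\mu_0)\prod_{t=1}^3\frac{\widehat G(\mu_t')}{\widehat G(2\mu_t)} .\tag{5.9}
$$

Since $\Pi$ is a fixed multiple of $W_+$, equation (4.9) integrates to

$$
\boxed{\;\mathcal N^{-2}=\frac1\pi\sqrt{\frac{\mathfrak s_1\mathfrak s_2}{\mathfrak s_3}}\;\frac{C(n)\,C(m)}{\big[\alpha_1(n)\alpha_2(n)\alpha_3(n)\big]^2}\;|\det W_+|\;}\tag{5.10}
$$

Here $\mathfrak s_t=\sin\pi(n_t+m_t)\sin\pi(n_t-m_t)$, and $h_t=n_t-n_t^2-m_t^2$ in (1.1).

For each sign $\chi$ the parameter region is convex, so there is one integration constant. Section 6.2 shows that it is the same for both signs, and that $1/\pi$ matches the Abelian normalization.

## 6 Recovering the Abelian and the SU(2) Correlators

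### 6.1 Unitary Rotations in Any Dimension

Let the branes be Lagrangian in $\mathbb C^k$, with equations $Z=J_t\bar Z$ and $J_t$ symmetric and unitary. Write $J_{t+1}\bar J_{t-1}=e^{2\pi i\vartheta_t}$, where $\vartheta_t$ is Hermitian with eigenvalues $\theta_{t,i}\in(0,1)$. Assume

$$
\sum_t\mathrm{tr}\,\vartheta_t=k .\tag{6.1}
$$

The summand of $\mathcal V$ that contains $\partial Z$ has degree zero, so it is trivial. The classical solution is holomorphic.

Let $Y$ be a $k\times k$ basis of solutions for $\partial Z$. We write $Y\,dz=\widetilde Y\,d\zeta/\big(\zeta(1-\zeta)\big)$ and normalize it by $|\det\widetilde Y|=|\zeta|^{\mathrm{tr}\vartheta_1}|1-\zeta|^{\mathrm{tr}\vartheta_2}$. Near $x_t$ it has the form $\zeta_t^{\vartheta_t-1}F_t^Yd\zeta_t$, with $|\det F_t^Y|=1$ at $x_t$.

We can take $\Psi=\mathrm{diag}\big(Y,\,(Y^T)^{-1}/p\big)$. Then $\varpi=2\,d\log\tau$, where

$$
d\log\tau=\sum_t\mathrm{Re}\,\mathrm{tr}\big(\vartheta_t\,dF_t^Y(F_t^Y)^{-1}\big).
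$$

Appendix B shows that

$$
\Big|\det\int_{D_3}Y\,dx\Big|=\prod_i\frac{\Gamma(\theta_{1,i})\Gamma(\theta_{2,i})}{\Gamma(1-\theta_{3,i})} .\tag{6.2}
$$

Combining this with (4.9) and the reflection formula gives

$$
\mathcal N=\tau^{-1}\prod_{t,i}\gamma(\theta_{t,i})^{-1/4}.\tag{6.3}
$$

For a product of $k$ planar triangles, $\widetilde Y$ is diagonal with entries $\zeta^{\theta_{1,i}}(1-\zeta)^{\theta_{2,i}}$, and $\tau$ is constant. We set $\tau=1$ there, which fixes the overall constant. This is the known Abelian result [2, 3], which was not used in the derivation.

### 6.2 The U(2) Limit

Let $n_0\to1$ in (5.10). Then $u_2/\alpha_1\to0$ and $u_1/\alpha_1\to\zeta^{n_1-1}(1-\zeta)^{n_2-1}$. So $\det W_+/\alpha_1^2$ tends to (6.2), with $\theta_{t,\pm}=n_t\pm m_t$.

The identity $\widehat G(x)=\gamma(x)\widehat G(1-x)$ gives $C(n)/(\alpha_2\alpha_3)^2\to1$. Hence

$$
\mathcal N^{-2}\to C(m)\prod_t\big[\gamma(n_t+m_t)\,\gamma(n_t-m_t)\big]^{1/2}.
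$$

The two regions $\chi=\pm1$ meet along $n_0=1$, and this limit does not depend on $\chi$. Their integration constants therefore agree. When some $m_t'$ vanishes the rotations commute and $C(m)=1$, in agreement with (6.3).

### 6.3 The SU(2) Limit

Let $m\to0$ along a ray. Then $\Phi_m$ becomes a constant matrix of unit determinant, $C(m)\to1$, and

$$
\det W_+\to\Big(\int_0^1u_1\,d\zeta\Big)^2+\Big(\int_0^1u_2\,d\zeta\Big)^2.
$$

Appendix C evaluates these integrals, with the result

$$
\mathcal N^{-2}=\frac{4^{1-n_0}\,C(n)}{\gamma(n_0)\,\gamma(n_0/2)}\prod_{t=1}^3\gamma(2n_t)\,\gamma\Big(\frac{1-n_t'}2\Big).\tag{6.4}
$$

This is the quantum factor left open in [6]. It provides two checks. First, it is symmetric in the three branes, although (5.10) singles out $D_3$. Second, on the Abelian locus $n_1=n_2+n_3$, which was not used to fix the constant, it reduces to $\gamma(1-n_1)\gamma(n_2)\gamma(n_3)$, as (6.3) requires.

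## 7 The Physical Interpretation

### 7.1 Comparison with the Planar Triangle

Each side of the planar triangle $f_1f_2f_3$ joins two points of one brane, so it lies in that brane. The conformal parametrization $X_\triangle$ of the triangle is therefore an admissible configuration. Its action is $A_\triangle/2\pi\alpha'$, where $A_\triangle$ is the area.

The boundary conditions on the classical solution $X$ give $S[X_\triangle]=S[X]+S[X_\triangle-X]$. Hence

$$
S\le\frac{A_\triangle}{2\pi\alpha'} .\tag{7.1}
$$

Equality requires $X_\triangle$ to obey the Neumann conditions. For a non-degenerate triangle, this happens exactly when its plane is invariant under all three reflections $U_t$. For generic rotations there is no such plane, and the inequality is strict.

The worldsheet does bend, as noted in [7], but bending lowers its area because the boundary is free to slide along the branes. Relative to the planar triangle with the same vertices, $e^{-S}$ is enhanced.

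### 7.2 The Supersymmetric Yukawa Coupling

Take three special Lagrangian D6-branes in $\mathbb C^3$ with the same phase and with three chiral fields of equal chirality. Up to complex conjugation, this means $\mathrm{tr}\,\vartheta_t=1$ for each $t$. Condition (6.1) then holds, and the rotations need not commute.

Insert a scalar at $x_1$ and spacetime fermions at $x_2$ and $x_3$. The worldsheet fermions $\psi^Z$ have exponents $q_t=\vartheta_t-c_t$, with $c=(0,\frac12,\frac12)$. The matrix

$$
Y_F=Y\prod_t(z-x_t)^{1-c_t}
$$

has these exponents and is regular and invertible at infinity. The fermion propagator is therefore $Y_F(z)Y_F(w)^{-1}/(z-w)$, and the $\mathrm U(3)$ current has expectation value $Y_F'Y_F^{-1}$.

Let $\mathcal N_F$ be the three point coefficient of the normalized spin fields. We use the standard Ward identity of the free fermion CFT, which reads

$$
\delta\log\mathcal N_F=\frac1\pi\,\mathrm{f.p.}\sum_t\mathrm{Im}\int_{D_t}\mathrm{tr}\big(\xi_t\,Y_F'Y_F^{-1}\big)\,dx .\tag{7.2}
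$$

This is the integral $T_1$ with $Y_F$ in place of $\Psi$, and there is no term from infinity. Its logarithmic part is $\sum_t\delta\big(\frac12\mathrm{tr}\,q_t^2\big)\log\epsilon$. This reproduces the weights of the spin fields and confirms the sign and coefficient of (7.2).

The finite part is $\delta\log\tau$, since the $c_t$ drop out when $|\det F^Y_t|$ is constant. The configurations obeying (6.1) form a connected set, and $\mathcal N_F=1$ in the Abelian case by bosonization. Hence $\mathcal N_F=\tau$, which cancels the factor $\tau^{-1}$ in (6.3).

The ghost and spacetime correlators do not depend on the branes. The physical coupling is thus

$$
\boxed{\;|Y_{123}|\propto\prod_{t=1}^3\prod_{i=1}^3\left[\frac{\Gamma(1-\theta_{t,i})}{\Gamma(\theta_{t,i})}\right]^{1/4}e^{-\mathcal A/2\pi\alpha'}\;}\tag{7.3}
$$

The disc is holomorphic and the branes are Lagrangian, so its area equals the symplectic area of the triangle:

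$$
\mathcal A=\tfrac12\,\mathrm{Im}\big[(f_2-f_1)^\dagger(f_3-f_1)\big].
$$

On a torus, the exponential is summed over triangles with the same prefactor. The Gamma function formula of factorized models therefore holds for arbitrary non-commuting supersymmetric rotations, with $\pi\theta_{t,i}$ the angles between each pair of branes.

## Appendix A: Removing the Cutoff

Use a conformal metric that is independent of the branes, smooth on the double, and equal to $|d\zeta_t/\zeta_t|^2$ near $x_t$. The ends of the worldsheet become strips, and the right angle corners are removed by reflection.

Locally, up to exponentially small terms, the heat kernel is a sum of scalar kernels multiplied by $1$ and $U_t$. Both matrices are symmetric. The antisymmetric part of the derivative of the kernel of $\Delta_\epsilon^{-1-s}$ on the diagonal is therefore entire in $s$. Setting $s=0$ in $\sum\delta\lambda\,\lambda^{-1-s}$ gives (4.2), with no anomalous term.

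Let $\mathcal G^w$ be the Green function of the infinite strip for the two branes that meet at a vertex. The mode expansion shows that near the vertex

$$
\mathcal G-\mathcal G^w=O(|\zeta\zeta'|^{\theta_*}).
$$

It also gives $\mathcal G=O(|\zeta|^{\theta_*})$ when the second point stays away from that vertex.

A Dirichlet arc at $|\zeta|=\epsilon$ subtracts from $\mathcal G^w$ the image term

$$
\mathcal H_\epsilon=\mathcal G^w(\zeta,\epsilon^2/\bar\zeta')=O\big((\epsilon^2/|\zeta\zeta'|)^{\theta_*}\big).
$$

For $w$ near the vertex consider $\mathcal G_\epsilon-\mathcal G+\beta(z)\mathcal H_\epsilon$, where $\beta$ is a fixed bump function equal to one around that vertex. For $w$ in the central region omit the last term. By the estimates above, its values on the arcs are $O(\epsilon^{\theta_*})$, and its Laplacian is $O(\epsilon^{\theta_*})$ with support in a fixed region.

Transversality gives a Poincaré inequality on each cross section of the strips and on the central region. So $\Delta_\epsilon$ has a spectral gap uniform in $\epsilon$. Elliptic estimates then bound the function and its first derivatives by $O(\epsilon^{\theta_*})$. The branes have length $O(|\log\epsilon|)$, so the resulting error in the flux vanishes in the limit.

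The flux of $\mathcal G_\epsilon$ is thus the cut off flux of $\mathcal G$ plus one convergent integral of $\mathcal H_\epsilon$ at each vertex. By scale invariance, that integral depends only on the two branes at the vertex and their variation.

In the half annulus the same integral occurs twice, while the flux of $\mathcal G^w$ is a pure multiple of $\log\epsilon$. The logarithms and the integrals of $\mathcal H_\epsilon$ therefore cancel in (4.1), leaving (4.3). All estimates are locally uniform in the orientations, so the limit commutes with integration along a path of configurations.

## Appendix B: The Determinant of the Periods

Formula (6.2) belongs to a known family of period determinants [14]. We give a direct derivation.

The matrix $\widetilde Y^{-1}\partial_\zeta\widetilde Y$ is rational with simple poles, so it equals $B_1/\zeta-B_2/(1-\zeta)$. The matrices $B_1$, $B_2$ and $B_1+B_2$ have the eigenvalues of $\vartheta_1$, $\vartheta_2$ and $1-\vartheta_3$. Set

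$$
I(s)=\int_0^1\zeta^{s-1}(1-\zeta)^{-1}\,\widetilde Y\,d\zeta .
$$

Integrating the derivative of $\zeta^s\widetilde Y$ gives $I(s)(s+B_1)=I(s+1)(s+B_1+B_2)$. For a positive integer $s$ it follows that

$$
\det I(0)=\det I(s)\prod_i\frac{\Gamma(\theta_{1,i})\,\Gamma(s+1-\theta_{3,i})}{\Gamma(s+\theta_{1,i})\,\Gamma(1-\theta_{3,i})} .
$$

Near $\zeta=1$ we have $\widetilde Y=(1-\zeta)^{\vartheta_2}\widetilde F(\zeta)$ with $|\det\widetilde F(1)|=1$. Hence $s^{\vartheta_2}I(s)\to\Gamma(\vartheta_2)\widetilde F(1)$ as $s\to\infty$. The powers of $s$ cancel by (6.1), which proves (6.2).

## Appendix C: The SU(2) Periods

Watson's sum [15, §16.4] states that, for $2c-a-b>-1$,

$$
{}_3F_2\Big(a,b,c;\tfrac{a+b+1}2,2c;1\Big)=\frac{\sqrt\pi\,\Gamma(c+\frac12)\,\Gamma(\frac{a+b+1}2)\,\Gamma(c+\frac{1-a-b}2)}{\Gamma(\frac{a+1}2)\,\Gamma(\frac{b+1}2)\,\Gamma(c+\frac{1-a}2)\,\Gamma(c+\frac{1-b}2)} .
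$$

Integrating (5.5) term by term gives series of this form. With $I_j=\int_0^1u_j\,d\zeta$,

$$
I_1=\frac{2^{1-2n_1}\pi^2\,\alpha_1\,\Gamma(2n_1)}{\sin\pi n_2\;\Gamma(\frac{n_0}2)\,\Gamma(1-\frac{n_1'}2)\,\Gamma(\frac{1+n_2'}2)\,\Gamma(\frac{1+n_3'}2)},
$$

$$
I_2=\frac{-2^{2n_1}\pi^2\,\alpha_1^{-1}\,\Gamma(1-2n_1)}{\sin\pi n_2\;\Gamma(\frac{1-n_0}2)\,\Gamma(\frac{1+n_1'}2)\,\Gamma(1-\frac{n_2'}2)\,\Gamma(1-\frac{n_3'}2)} .
$$

Equation (5.3) and the duplication formula give

$$
r^2\equiv\Big(\frac{I_2}{I_1}\Big)^2=\cot\frac{\pi n_0}2\,\cot\frac{\pi n_1'}2\,\tan\frac{\pi n_2'}2\,\tan\frac{\pi n_3'}2 .
$$

Therefore, with $r>0$,

$$
r+\frac1r=\frac{4\cos\pi n_1\,\sin\pi n_2\,\sin\pi n_3}{\big(\sin\pi n_0\prod_t\sin\pi n_t'\big)^{1/2}} .
$$

We insert $I_1^2+I_2^2=|I_1I_2|\,(r+1/r)$ in (5.10), together with

$$
(\alpha_1\alpha_2\alpha_3)^2=\gamma(n_0)^{3/2}\prod_t\frac{\gamma(n_t')^{1/2}}{\gamma(2n_t)} .
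$$

The factors $\sin\pi n_t$ cancel against $\sqrt{\mathfrak s_1\mathfrak s_2/\mathfrak s_3}$. The reflection and duplication formulas then give (6.4).
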